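\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{figure}{section}

\newcommand{\mS}{\mathsf{S}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\vcdim}{\operatorname{VC-dim}}
\newcommand{\vcdimconv}{\operatorname{VC-dim}_{\mathrm{convex}}}
\newcommand{\missw}[1]{w_{\neg #1}}

\title{A Short Proof That the VC-Dimension of Visibility\\
in Simple Polygons Is Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among any seven targets in a simple polygon there is a subset that no
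point of the polygon sees exactly. Aiger and Har-Peled recently proved
this by refuting $74$ propositional formulas by computer, and asked for
a short geometric proof. We give one. We arrange the targets in a cyclic
order and give each blocked sightline a sign. We then show that two
points missing alternating triples of targets have opposite majority
signs. The seven triples of pairwise nonconsecutive targets form an odd
cycle of alternating pairs, a contradiction. With Valtr's lower bound,
it follows that the maximum visibility VC-dimension of a simple polygon
is six.
\end{abstract}

\section{Introduction}

Mark seven points, called \emph{targets}, in a simple polygon, and walk
around inside it. Can each of the $128$ subsets of the targets be, at
some moment, exactly the set in view? Here two points \emph{see} each
other if the closed polygon contains the segment joining them, and such
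a segment is a \emph{link}. Otherwise they \emph{miss} each other. A set
of targets is \emph{shattered} if each of its subsets is the set of
targets seen by some point, a \emph{witness} for that subset.

\paragraph{Known bounds and our result.}
Kalai and Matou\v{s}ek~\cite{KM97} bounded the size of a shattered set
by a constant, in order to guard galleries by $\varepsilon$-nets.
Valtr~\cite{Val98} placed the maximum size between $6$ and $23$, and
Gilbers and Klein~\cite{GK14} replaced $23$ by $14$. Gibson, Krohn, and
Wang~\cite{GKW15} obtained the value six when targets and witnesses are
confined to the boundary. Aiger and Har-Peled~\cite{AH26}, whose
terminology we use, settled the general problem. Their proof combines
wedge counting, a classification into $74$ hull cases, and eleven
families of clauses, and ends with one SAT refutation per case.

We prove their theorem (Theorem~\ref{thm:main}) by hand, answering the
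question at the end of their paper. The only fact about visibility that
we quote for the upper bound is the standard description of a visibility
region by its windows. As in~\cite{AH26}, the lower bound is Valtr's
example.

\paragraph{From wedges to signed pockets.}
The proofs in~\cite{GK14,AH26} start from the Euclidean convex hull and
replace visibility regions by wedges. We work instead with the pockets
hidden from each target, and with the order of their endpoints along the
boundary of the polygon. Several ingredients are borrowed. The sign of a
pocket is the familiar distinction between left and right windows; see
Bose, Lubiw, and Munro~\cite{BLM02}. Lemma~\ref{lem:three} is a version
for chords of the ABA-freeness of pseudohalfplanes, studied by Keszegh
and P\'alv\"olgyi~\cite{KP19}. Our cyclic order is modeled on the order
along the geodesic hull (see~\cite{AKPV14}), though we construct it
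without geodesics. The perturbation to general position, and the idea of
examining a witness that misses every second target, appear
in~\cite{GK14}. The odd cycle below is a stable Kneser graph of
Schrijver~\cite{Sch78}.

\subsection{Seven triples around a circle}

Place $0,\dots,6$ around a circle and put $\mT_i=\{i,i+2,i+4\}$, modulo
$7$. The triples $\mT_i$ and $\mT_{i+1}$ \emph{alternate}: they are
disjoint, and their elements take turns around the circle. Since seven
is odd, any assignment of signs to the $\mT_i$ gives the same sign to
two alternating triples. So it suffices to extract, from a shattered
set, a cyclic order and a sign for each triple such that alternating
triples always have opposite signs.

\subsection{Overview of the proof}

\paragraph{Step 1. Pockets have signs.}
A witness that misses a target lies in a pocket of that target. Each
pocket lies to the left or to the right of its window, which gives the
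miss a sign.

\paragraph{Step 2. Two equal signs force the opposite sign.}
The witnesses that miss a single target define a cyclic order. Suppose a
witness misses $a$ and $c$ with the same sign, and sees targets in both
intervals between them. In one of these intervals, the targets it sees
can be missed, by witnesses seeing $a$ and $c$, only with the opposite
sign and only from one pocket each.

\paragraph{Step 3. Alternating triples have opposite signs.}
Give a triple the majority sign of the witness that misses it. If two
alternating triples agree, Step~2 produces four pockets that overlap in
a ring. The ring leaves no room on the boundary for a pocket of a fifth
target.

\paragraph{Organization.}
Sections~\ref{sec:pockets}, \ref{sec:order}, and~\ref{sec:triples} carry
out these three steps. Section~\ref{sec:main} deduces the theorem.

\section{Visibility, caps, and pockets}
\label{sec:pockets}

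Let $P$ be a simple polygon, regarded as a closed region, and let
$\vis(t)$ be the set of points that see $t$. Write $\vcdim(P)$ for the
largest size of a shattered set in $P$, and $\vcdimconv(P)$ for the
largest size of one in strictly convex position.

Until Section~\ref{sec:main}, suppose that $P$ shatters a set $\mS$ of
seven targets. For each $\mT\subseteq\mS$ fix a witness $\missw{\mT}$
that misses the targets in $\mT$ and sees the others. We drop braces in
subscripts. The targets and these witnesses are the \emph{marked
points}.

\subsection{General position}

\begin{lemma}\label{lem:gp}
We may assume that the marked points are distinct and interior to $P$,
and that any three collinear points among the marked points and the
vertices of $P$ are all vertices.
\end{lemma}

\begin{proof}
On each blocked witness--target segment choose a point outside $P$.
Discard vertices with angle $\pi$, and move every edge outward by the
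same small distance. The new simple polygon contains $P$ in its
interior, and contains none of the chosen points. Each witness--target
segment now lies in the open interior or meets the open exterior, and
both conditions survive small motions of its endpoints. Move the marked
points slightly, one at a time (coinciding points separately), off the
lines spanned by the vertices and the points already moved.
\end{proof}

\subsection{Caps and the three-cap lemma}

\begin{definition}
A \emph{chord} is a segment whose endpoints lie on $\partial P$ and
whose other points are interior to $P$. Deleting a chord from $P$ leaves
two components, called \emph{opposite caps}. The \emph{arc} of a cap $X$
is the open arc $X\cap\partial P$, directed counterclockwise. Its
endpoints are the \emph{start} and the \emph{end} of $X$. Two caps are
\emph{nested} if one contains the other.
\end{definition}

\begin{observation}\label{obs:arcs}
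Distinct chords meet at most once, so they cross only if their endpoints
alternate on $\partial P$. Hence one cap contains another exactly when
the same holds for their arcs. Passing to an opposite cap, two caps are
disjoint exactly when their arcs are. In particular, caps with the same
start, or with the same end, are nested.
\end{observation}

We use this observation freely. In the next two statements, the points
mentioned are assumed to lie on none of the chords involved.

\begin{lemma}\label{lem:three}
Let $X,Y,Z$ be caps, with points $p\in(X\cap Z)\setminus Y$ and $q\in
Y\setminus(X\cup Z)$. Suppose $Z$ starts at the start of $X$ or on the
arc of $X$. Then $Y$ does not start on the closed counterclockwise piece
of $\partial P$ from the start of $X$ to the start of $Z$.
\end{lemma}

\begin{proof}
Suppose it does. Unroll $\partial P$ onto the real line with period $1$,
so that the arcs are $(0,x_1)$, $(y_0,y_1)$, and $(z_0,z_1)$, with $0\le
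y_0\le z_0<x_1$. The points $p$ and $q$ show that $Y$ is nested with
neither $X$ nor $Z$. The caps opposite to $X$ and $Z$ share $q$, so
their arcs overlap, which gives $z_1<1$. Therefore
\[
   0<y_0<z_0<x_1<y_1<z_1<1 .
\]
The boundary thus exhibits six membership patterns: $X$, $XY$, $XYZ$,
$YZ$, $Z$, and $\emptyset$. The points $p$ and $q$ add $XZ$ and $Y$. But
three chords cut $P$ into at most $1+1+2+3=7$ regions.
\end{proof}

\begin{corollary}\label{cor:adjacent}
Let $X,Z$ be caps with a common point $p$. Let $Y_1,\dots,Y_k$ be caps,
each omitting $p$ and containing a point outside $X\cup Z$. Then the
starts of $X$ and $Z$ are joined by a closed piece of $\partial P$ on
which no $Y_i$ starts.
\end{corollary}

\begin{proof}
The arcs of $X$ and $Z$ overlap, so one of them starts at the start of
the other or inside it. Apply Lemma~\ref{lem:three} to each $Y_i$.
\end{proof}

\subsection{Pockets and their mates}

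We recall the standard structure of a visibility
region~\cite{BLM02,Gho07}. Let $t$ be a target, and let $r$ be a vertex
seen by $t$ whose two edges lie on the same side of the line $tr$. The
ray from $t$ through $r$ continues beyond $r$ along a chord, called a
\emph{window} of $t$. The set $P\setminus\vis(t)$ is a disjoint union of
caps, one for each window, cut off on the side of the two edges at $r$.
We trim these caps slightly and pair each with a second cap
(Figure~\ref{fig:pocket}).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[blue!15] (0,1.5)--(4,1.5)--(3.5,3)--(0,3)--cycle;
\fill[green!15] (8,1.5)--(4,1.5)--(4.5,3)--(8,3)--cycle;
\draw[thick] (0,0.4)--(8,0.4)--(8,3)--(4.5,3)--(4,1.5)--(3.5,3)
   --(0,3)--cycle;
\draw[dashed] (0,1.5)--(8,1.5);
\fill (4,1.5) circle (1.7pt) node[below] {$r$};
\fill (7,1.65) circle (1.7pt) node[above] {$t$};
\node at (1.8,2.3) {$A$};
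\node at (5.9,2.3) {$A^*$};
\draw[->] (7,3.25)--(5.6,3.25);
\draw[->] (2.4,3.25)--(1,3.25);
\end{tikzpicture}
\caption{A positive pocket $A$ of $t$ and its mate $A^*$. Their chords
are collinear, so no link meets both caps.}
\label{fig:pocket}
\end{figure}

\begin{lemma}\label{lem:pockets}
Each target $t$ has a family of pairwise disjoint caps, its
\emph{pockets}, and each pocket $A$ has a cap $A^*$ disjoint from it,
its \emph{mate}, with the following properties.
\begin{itemize}
\item[\textup{(P1)}] A marked point misses $t$ if and only if it lies in
a pocket of $t$. No marked point lies on the chord of a pocket or of a
mate.
\item[\textup{(P2)}] We have $t\in A^*$, and no link meets both $A$ and
$A^*$.
\item[\textup{(P3)}] Either $A^*$ ends where $A$ starts, or $A^*$ starts
where $A$ ends, but not both. We call $A$ \emph{positive} in the first
case and \emph{negative} in the second.
\item[\textup{(P4)}] Two marked points that see each other cannot lie in
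different pockets of $t$ with the same sign.
\end{itemize}
\end{lemma}

\begin{proof}
Take a window of $t$ at a vertex $r$. By Lemma~\ref{lem:gp}, the maximal
link containing it consists of two chords meeting at $r$: the window,
and a chord through $t$. On the side of the two edges at $r$, these
chords cut off disjoint caps whose arcs meet at $r$. Rotate their common
line $\ell$ slightly about $r$, so that $t$ enters the second cap. No
other marked point and no other vertex was on $\ell$, so nothing else
changes sides. The two resulting caps are $A$ and $A^*$. The rotation
shrinks the first cap, so the pockets remain disjoint. This gives (P1)
and (P3).

For (P2), a link from $A$ to $A^*$ must meet both chords. It cannot lie
on $\ell$, since the two chords form a maximal link. It therefore
crosses $\ell$ at $r$, passing there directly from $A$ to $A^*$. But
near $r$ both caps lie on the same side of $\ell$.

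For (P4), use the caps before the rotation, which contain the same
marked points as the pockets. Direct each window away from $t$. A
positive cap is on the right of its window, and a negative cap is on the
left. A link between two of these caps leaves the first through its
window and enters the second through its window. A point moving along
the link turns monotonically about $t$, so it crosses both windows from
right to left, or both from left to right. The two signs therefore
differ.
\end{proof}

From now on, every cap is a pocket or a mate, so Lemma~\ref{lem:three}
and Corollary~\ref{cor:adjacent} apply to marked points. If a witness
$w$ misses $t$, let $A(w,t)$ be the pocket of $t$ containing $w$. We say
that $w$ misses $t$ \emph{positively} or \emph{negatively} according to
the sign of this pocket. By (P1) and (P2),
\begin{equation}\label{eq:omit}
\begin{gathered}
A(w,t)\text{ contains no witness that sees }t,\\
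A(w,t)^*\text{ contains no target seen by }w.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:end}
Let $A$ be a positive pocket, and let $Y$ be a cap that ends at the
start of $A$ or on the arc of $A$. Then $Y\subseteq A$, or $Y$ and $A^*$
are nested.
\end{lemma}

\begin{proof}
If $Y$ ends at the start of $A$, then $Y$ and $A^*$ have the same end.
Otherwise, follow the arc of $Y$ backward from its end, which lies in
$A$. The chord of $Y$ is a link, so by (P2) we cannot stop on the arc of
$A^*$. Hence we stop no later than the start of $A$, or we traverse the
whole arc of $A^*$.
\end{proof}

\section{The cyclic order and the forcing lemma}
\label{sec:order}

The targets need not lie on $\partial P$, but the caps that contain them
still order them along it.

\subsection{Ordering the targets}

For each target $t$ put $B_t=A(\missw{t},t)^*$. By~\eqref{eq:omit}, the
only target in $B_t$ is $t$. No two of these caps are nested, so their
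starts are distinct. Order the targets cyclically by the
counterclockwise order of these starts. The \emph{interval} $(a,c)$
consists of the targets strictly after $a$ and strictly before $c$.

\begin{lemma}\label{lem:order}
Let $a,b,c$ be distinct targets, and let $X_a,X_b,X_c$ be caps, each
containing the target that indexes it and neither of the other two. Then
the starts of $X_a,X_b,X_c$ have the same cyclic order as $a,b,c$, and
so do their ends.
\end{lemma}

\begin{proof}
Both $X_a$ and $B_a$ contain $a$ and omit $b,c$. By
Corollary~\ref{cor:adjacent} with $p=a$, their starts are joined by a
piece of $\partial P$ avoiding the starts of $X_b$ and $X_c$. So
replacing $X_a$ by $B_a$ preserves the cyclic order of the three starts.
Replacing next $X_b$ by $B_b$, and then $X_c$ by $B_c$, proves the first
claim.

For the ends, unroll $\partial P$ onto the real line. The three arcs
lift to a periodic family of intervals, none containing another. Sorting
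such intervals by left endpoints or by right endpoints gives the same
order.
\end{proof}

\begin{corollary}\label{cor:interval}
A cap that contains two targets $a,c$ contains all of $(a,c)$ or all of
$(c,a)$.
\end{corollary}

\begin{proof}
Suppose such a cap $X$ omits $b\in(a,c)$ and $d\in(c,a)$. By
Lemma~\ref{lem:order}, the starts of $X,B_b,B_d$ are ordered both like
$a,b,d$ and like $c,b,d$. These two orders are opposite.
\end{proof}

\begin{observation}\label{obs:mirror}
Reflecting the plane exchanges starts with ends. It therefore flips all
signs and, by Lemma~\ref{lem:order}, reverses the cyclic order of the
targets.
\end{observation}

\subsection{Targets inside a pocket}

\begin{lemma}\label{lem:between}
Let $A$ be a positive pocket of $a$, let $Z\subseteq A$ be a cap
containing a target $c$, and let $b\in(a,c)$ lie outside $A^*\cup Z$. If
a cap $Y$ contains $b$ and omits $a,c$, then $Y\subseteq A$. Moreover,
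$Y$ ends on the arc of $A$, before the end of $Z$.
\end{lemma}

\begin{proof}
Since $A$ and $A^*$ are disjoint, Lemma~\ref{lem:order} applies to
$A^*,Y,Z$ and $a,b,c$. It places the end of $Y$ after the end of $A^*$,
which is the start of $A$, and before the end of $Z$. The targets $a$
and $b$ show that $Y$ and $A^*$ are not nested, so Lemma~\ref{lem:end}
gives $Y\subseteq A$.
\end{proof}

\begin{corollary}\label{cor:between}
If a positive pocket $A$ of $a$ contains a target $c$, then
$(a,c)\subseteq A\cup A^*$.
\end{corollary}

\begin{proof}
If $b\in(a,c)$ were outside $A\cup A^*$, then Lemma~\ref{lem:between}
with $Z=A$ and $Y=B_b$ would give $b\in A$.
\end{proof}

\subsection{The forcing lemma}

\begin{lemma}\label{lem:force}
Suppose a witness $w$ misses two targets $a,c$ with the same sign
$\sigma$, and sees a target in each of $(a,c)$ and $(c,a)$. Then one of
these two intervals, called \emph{inner}, has the following property.
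Let its \emph{anchor} be its first endpoint if $\sigma$ is positive, and
its last endpoint if $\sigma$ is negative. Let $b$ be a target in the
interval that $w$ sees, and let $w'$ be a witness that sees $a,c$ and
misses $b$. Then $A(w',b)$ has sign $-\sigma$ and contains the anchor.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:mirror}, assume that $\sigma$ is positive. The
pockets $A=A(w,a)$ and $C=A(w,c)$ share $w$, so their arcs overlap.
Exchanging the names $a,c$ if needed, assume that $C$ starts at the
start of $A$ or on the arc of $A$. We show that $(a,c)$ is inner.

The mates $A^*$ and $C^*$ omit every target seen by $w$, so
Corollary~\ref{cor:interval} gives $c\notin A^*$ and $a\notin C^*$. Thus
these mates are not nested. Since $C^*$ ends where $C$ starts,
Lemma~\ref{lem:end} yields
\[
   c\in C^*\subseteq A .
\]
Take $b\in(a,c)$ and $w'$ as in the statement, and put $D=A(w',b)$.
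By~\eqref{eq:omit}, the target $b$ is outside $A^*\cup C^*$, and $D^*$
omits $a,c$. Apply Lemma~\ref{lem:between} with $Z=C^*$ and $Y=D^*$. It
gives $D^*\subseteq A$, and shows that $D^*$ ends between the start of
$A$ and the start of $C$.

If $D$ were positive, it would start at that same point. This
contradicts Lemma~\ref{lem:three}, because $w\in(A\cap C)\setminus D$
and $w'\in D\setminus(A\cup C)$. So $D$ is negative.

Consequently $D$ ends where $D^*$ starts, which is at the start of $A$
or on the arc of $A$. The point $w'\in D$ is outside $A$ since it sees
$a$, and outside $A^*$ since it sees $c\in A$. The only possibility left
by Lemma~\ref{lem:end} is $A^*\subseteq D$. Hence $a\in D$.
\end{proof}

Only one pocket of $b$ can contain the anchor. So, for a fixed $b$, all
the witnesses $w'$ in Lemma~\ref{lem:force} lie in the \emph{same}
pocket of $b$.

\section{Constraints on alternating triples}
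\label{sec:triples}

We first describe a forbidden arrangement of pockets. We then find it
whenever two alternating triples have the same sign.

\subsection{A ring of four pockets}

\begin{lemma}\label{lem:ring}
Let $X_0,\dots,X_3$ be pockets of distinct targets $t_0,\dots,t_3$, with
indices modulo $4$. Suppose that, for each $i$, a witness $u_i\in
X_i\cap X_{i+1}$ sees $t_{i+2}$ and $t_{i+3}$. Then no fifth target is
seen by all of $u_0,\dots,u_3$.
\end{lemma}

\begin{proof}
Suppose they all see $t$, and put $U=A(\missw{t},t)$. Of the five caps
$X_0,\dots,X_3,U$, the witness $u_i$ lies only in $X_i$ and $X_{i+1}$,
and $\missw{t}$ lies only in $U$. So no two of the caps are nested, and
their starts are distinct.

Each of $X_{i+2},X_{i+3},U$ omits $u_i$ and contains a point outside
$X_i\cup X_{i+1}$, namely $u_{i+2}$ or $\missw{t}$. By
Corollary~\ref{cor:adjacent}, the caps $X_i$ and $X_{i+1}$ are neighbors
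in the cyclic order of the five starts. Thus the two neighbors of each
$X_i$ are $X_{i-1}$ and $X_{i+1}$, and $U$ has no neighbor, a
contradiction.
\end{proof}

\subsection{Opposite majority signs}

\begin{definition}
The \emph{sign} of a triple $\mT\subseteq\mS$ is the sign with which
$\missw{\mT}$ misses at least two of its three targets.
\end{definition}

\begin{proposition}\label{prop:opposite}
Two alternating triples have opposite signs.
\end{proposition}

\begin{proof}
Label their six targets $0,\dots,5$ in cyclic order, modulo $6$. The
seventh target plays no role. Put $x=\missw{024}$ and $y=\missw{135}$,
and suppose that the two triples have the same sign. By
Observation~\ref{obs:mirror}, we may take it to be positive. After
shifting the labels by an even amount, $x$ misses $0$ and $2$
positively.

\medskip\noindent\emph{The pockets of $1$ and $4$.}
Apply Lemma~\ref{lem:force} to $x$ and the targets $0,2$. If $(2,0)$
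were inner, then $y$ would miss both $3$ and $5$ negatively. So $(0,2)$
is inner, and there is a negative pocket $C_1$ of $1$ such that
\begin{equation}\label{eq:one}
\text{every witness that sees $0,2$ and misses $1$ lies in $C_1$.}
\end{equation}
In particular $y\in C_1$, so $y$ must miss $3$ and $5$ positively. Now
apply the lemma to $y$ and $3,5$. The interval $(5,3)$ is not inner,
since $x$ misses $0$ positively. So there is a negative pocket $C_4$ of
$4$ such that
\begin{equation}\label{eq:four}
\text{every witness that sees $3,5$ and misses $4$ lies in $C_4$.}
\end{equation}
In particular $x\in C_4$. Everything so far is symmetric under adding
$3$ to the labels and exchanging $x$ with $y$.

\medskip\noindent\emph{The pockets of $5$ and $0$.}
By~\eqref{eq:one} and~\eqref{eq:four}, we have $\missw{14}\in C_1\cap
C_4$, so this witness misses $1$ and $4$ negatively. Apply
Lemma~\ref{lem:force} to it. By the symmetry, assume that $(4,1)$ is
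inner. This interval contains $5$ and $0$, and its anchor is $1$. Thus
each $t\in\{5,0\}$ has a positive pocket $C_t$ that contains the target
$1$, as well as every witness that sees $1,4$ and misses $t$. In
particular, $\missw{50}\in C_5\cap C_0$.

The witness $\missw{5}\in C_5$ sees $0$, so $0\notin C_5^*$. Since $1\in
C_5$, Corollary~\ref{cor:between} gives $0\in C_5$. From $1\in C_0$ and
$0\in C_5$, property (P4) yields
\begin{equation}\label{eq:same}
\begin{gathered}
\text{every witness that sees $1$ and misses $0$ positively lies in
$C_0$,}\\
\text{every witness that sees $0$ and misses $5$ positively lies in
$C_5$.}
\end{gathered}
\end{equation}
In particular $x\in C_0$ and $y\in C_5$.

\medskip\noindent\emph{Closing the ring.}
By~\eqref{eq:one} and~\eqref{eq:four}, we have $\missw{51}\in C_1$ and
$\missw{40}\in C_4$. We claim that $\missw{51}\in C_5$ or $\missw{40}\in
C_0$. Otherwise, by~\eqref{eq:same}, each of these two witnesses misses
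both of its targets negatively. The witness $\missw{51}$ sees
$0\in(5,1)$ and $4\in(1,5)$, so Lemma~\ref{lem:force} applies to it. But
$\missw{40}$ sees $5,1$ and misses both $0$ and $4$ negatively, so
neither interval can be inner. This proves the claim.

The two alternatives give the following witnesses in the consecutive
intersections of $C_5,C_0,C_4,C_1$.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
 & $C_5\cap C_0$ & $C_0\cap C_4$ & $C_4\cap C_1$ & $C_1\cap C_5$
 & all four see\\
\midrule
if $\missw{51}\in C_5$ & $\missw{50}$ & $\missw{024}$ & $\missw{14}$
 & $\missw{51}$ & $3$\\
if $\missw{40}\in C_0$ & $\missw{50}$ & $\missw{40}$ & $\missw{14}$
 & $\missw{135}$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Each listed witness sees the other two targets among $5,0,4,1$. Either
row contradicts Lemma~\ref{lem:ring}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

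For the lower bound we quote Valtr's example~\cite{Val98}, in the form
used in~\cite{AH26}: there are a simple polygon and a set of six targets
in strictly convex position that it shatters.

\begin{theorem}[Aiger and Har-Peled]\label{thm:main}
No simple polygon shatters seven or more targets. Hence, with $P$
ranging over all simple polygons,
\[
   \max_P\vcdim(P)=\max_P\vcdimconv(P)=6 .
\]
\end{theorem}

\begin{proof}
Shattering passes to subsets, so suppose that exactly seven targets are
shattered. Apply Lemma~\ref{lem:gp}, and label the targets $0,\dots,6$
in the cyclic order of Section~\ref{sec:order}. Put
$\mT_i=\{i,i+2,i+4\}$, modulo $7$. The triples $\mT_i$ and $\mT_{i+1}$
alternate, so Proposition~\ref{prop:opposite} gives them opposite signs.
The sign therefore changes seven times along
$\mT_0,\mT_1,\dots,\mT_7=\mT_0$, which is impossible.

Thus $\vcdimconv(P)\le\vcdim(P)\le6$ for every $P$, and Valtr's polygon
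attains equality throughout.
\end{proof}

\section{Conclusion}

Seven targets cannot be shattered because the majority sign would
properly two-color a cycle of length seven. The argument uses only
witnesses that miss one, two, or three targets. It therefore shows
slightly more: among any seven targets in a simple polygon, there is a
subset of size four, five, or six that no point sees exactly.

\begin{thebibliography}{AKPV14}

\bibitem[AH26]{AH26}
D.~Aiger and S.~Har-Peled.
The VC-dimension of visibility in simple polygons is six.
arXiv:2611.31760, 2026.

\bibitem[AKPV14]{AKPV14}
O.~Aichholzer, M.~Korman, A.~Pilz, and B.~Vogtenhuber.
Geodesic order types.
\emph{Algorithmica} 70:112--128, 2014.

\bibitem[BLM02]{BLM02}
P.~Bose, A.~Lubiw, and J.~I. Munro.
Efficient visibility queries in simple polygons.
\emph{Comput. Geom.} 23:313--335, 2002.

\bibitem[Gho07]{Gho07}
S.~K. Ghosh.
\emph{Visibility Algorithms in the Plane}.
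Cambridge University Press, 2007.

\bibitem[GK14]{GK14}
A.~Gilbers and R.~Klein.
A new upper bound for the VC-dimension of visibility regions.
\emph{Comput. Geom.} 47:61--74, 2014. arXiv:1206.5689.

\bibitem[GKW15]{GKW15}
M.~Gibson, E.~Krohn, and Q.~Wang.
The VC-dimension of visibility on the boundary of a simple polygon.
In \emph{Proc. ISAAC}, 2015.

\bibitem[KM97]{KM97}
G.~Kalai and J.~Matou\v{s}ek.
Guarding galleries where every point sees a large area.
\emph{Israel J. Math.} 101:125--139, 1997.

\bibitem[KP19]{KP19}
B.~Keszegh and D.~P\'alv\"olgyi.
An abstract approach to polychromatic coloring: shallow hitting sets in
ABA-free hypergraphs and pseudohalfplanes.
\emph{J. Comput. Geom.} 10, 2019. arXiv:1410.0258.

\bibitem[Sch78]{Sch78}
A.~Schrijver.
Vertex-critical subgraphs of Kneser graphs.
\emph{Nieuw Arch. Wisk.} (3) 26:454--461, 1978.

\bibitem[Val98]{Val98}
P.~Valtr.
Guarding galleries where no point sees a small area.
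\emph{Israel J. Math.} 104:1--16, 1998.

\end{thebibliography}

\end{document}
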